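\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\hP}{\hat{\mathbb{P}}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\exc}{\mathbf{e}}
\newcommand{\GHP}{d_{\mathrm{GHP}}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the Brownian scaling limit\\ of a branching process with coalescence}
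\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bienvenu and Duchamps proved that the phylogenetic network generated by a
branching process with coalescence and mutation, conditioned to have many
colors, converges after rescaling to the Brownian continuum random tree. We give
a short proof of their theorem, for all values of the parameters. It compares
the birth times of the colors directly with a random walk, by summing a geometric
series. No spinal decomposition and no scaling limit for random trees is needed.
We also recover the local weak limit of the network.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Context}

When species can hybridize, their history is described by a network rather than
a tree. If only close relatives can do so, the cycles of this network should be
short, and from afar it should still look like a tree. Stufler~\cite{Stu22}
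established such a statement for uniform level-$k$ networks. Bienvenu and
Duchamps~\cite{BD24} then introduced a model with explicit evolutionary dynamics,
and proved that its scaling limit is the Brownian continuum random tree (CRT)
of Aldous~\cite{Ald93}.

The purpose of this note is to give a simpler proof of the latter result. We use
none of the lemmas of~\cite{BD24}. Apart from textbook facts, the argument relies
only on two classical results about centered random walks, which are stated in
Proposition~\ref{propWalk}.

\subsection{Setting and main results}

Fix $\alpha,\beta,\mu>0$. The population consists of colored lineages, and there
is a single one at time $0$. A lineage branches in two at rate $1$, dies at rate
$\alpha$, and mutates to a brand-new color at rate $\mu$. Any two lineages that
share a color coalesce at rate $2\beta$. Representing each lineage by a segment
whose length is its duration, and joining the segments at these events, gives a
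network $\G$. We write $r$ for its initial point, $d$ for its shortest-path
distance and $\lambda$ for its length measure. The network conditioned to have
exactly $n$ colors is denoted by $\G_n$, and its total length by $|\G_n|$.

We call \emph{block} the closed subnetwork formed by one color, rooted where that
color appears and with its mutation points marked. Distinct colors evolve
independently, so $\G$ is a Galton--Watson tree of i.i.d.\ blocks, the root of
each child being glued to a mutation point of its parent. For a generic block, let
\begin{itemize}
  \item $L$ be its total length;
  \item $M$ be its number of mutations;
  \item $\tau_1<\dots<\tau_M$ be the times of these mutations, counted from its root.
\end{itemize}
Every point of a block is joined to its root by a path along which time is
monotone. In particular, no point comes later than $L$ after the root.

In Section~\ref{secTilt}, we show that a unique $\zeta>0$ satisfies
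$\E(M\zeta^M)=\E(\zeta^M)<\infty$. Let $\hP$ be the law of a block biased by
$\zeta^M$, that is, $\hE(F)=\E(F\zeta^M)/\E(\zeta^M)$. Set
\begin{equation}\label{eqConstants}
  \hs^2=\hE(M^2)-1,\qquad
  \kappa=\hE\Big(\sum_{i=1}^M\tau_i\Big),\qquad
  \ell=\hE(L),\qquad
  C=\frac{\hs}{2\kappa}.
\end{equation}
Section~\ref{secCRT} contains the proof of the main result,
Theorem~\ref{thmCRT}: the space
\[
  \Big(\G_n,\; r,\; \tfrac{C}{\sqrt n}\,d,\; \tfrac{1}{|\G_n|}\,\lambda\Big)
\]
converges in distribution to the CRT for the rooted
Gromov--Hausdorff--Prokhorov topology, and
$|\G_n|=n\ell+O_p(\sqrt n\log n)$. This is the theorem
of~\cite[Section~3.4]{BD24}, with a slightly smaller error term for the length.
Section~\ref{secLocal}, which is not needed for that proof, derives the local
weak limit of~\cite[Section~4.2]{BD24} in the same framework.

\subsection{Comments and perspectives}

The proof in~\cite{BD24} follows~\cite{Stu22}; see also~\cite[Section~6.8]{Stu20}
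for a general form of this approach. It compares distances in $\G_n$ with
distances in the tree of colors, by means of a spinal decomposition, a bound on
the height of that tree and concentration along the spine. It then invokes the
convergence of the height process~\cite{MM03}, which is itself obtained by a
comparison with the depth-first random walk $S$, or \L{}ukasiewicz path.

We replace these two comparisons by a single, easier one. Both the birth time
$b_k$ of the color $k$ and the value $S_k$ of the walk are sums over the ancestors
of $k$. Hence $b_k-\gamma S_k$ is a branching random walk for every
$\gamma\in\R$. Its drift vanishes only for $\gamma=2\kappa/\hs^2$, and for any other
$\gamma$ a first-moment bound controls it, from one side, on the whole tree at
once. Taking $\gamma$ just above and just below this value gives the comparison,
together with the constant $C$.

The two remaining parts of the proof also become shorter. One continuity lemma
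gives both the existence of $\zeta$ and the exponential moments; it replaces a
meromorphic continuation and a change of measure on the mutation rate. One
correspondence, which matches each block with an interval, handles the metric and
the measure together. As a result, we need no traversal of the blocks, no trees
coded by discontinuous functions and no extension of Skorokhod's representation
theorem.

Several ingredients come from earlier work. The decomposition into blocks, the
tilt by $\zeta^M$ and the case $\eta=0$ of the recursion~\eqref{eqRec} are
from~\cite{BD24}. Absorbing the polynomial cost of the conditioning in an
exponential bound is standard~\cite{MM03,Stu22,BD24}. The first-moment bound for
branching random walks goes back to Kingman~\cite{Kin75} and
Biggins~\cite{Big76}. The closest idea to our comparison is in Addario-Berry,
Donderwinkel, Goldschmidt and Mitchell~\cite{ADGM25}, who view the difference
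between the height process and a multiple of $S$ as a centered branching random
walk, and obtain its exact fluctuations by much more elaborate methods; see
also~\cite{Mar08}. Schertzer and Simatos~\cite{SS18} study birth times in
unconditioned forests through the ladder process of $S$. Our contribution is to
combine these ideas so that the tree of colors never has to be rescaled.

Finally, Section~\ref{secCRT} does not use the dynamics within a color, except
through Proposition~\ref{propTilt}. It should therefore be easy to adapt to other
rules of hybridization, as long as the blocks remain independent and have
exponential moments after tilting.

\section{The critical tilt}\label{secTilt}

\subsection{The logistic branching process}

Let $\rho_k=\alpha+\mu+(k-1)\beta$. The number of lineages of a given color jumps
from $k$ to $k+1$ at rate $k$, and from $k$ to $k-1$ at rate $k\rho_k$. Since
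$\rho_k\to\infty$, from any initial state it almost surely reaches $0$ after
finitely many jumps. The next lemma says that the joint transform of $M$ and $L$
cannot jump from a finite value to $+\infty$.

\begin{lemma}\label{lemCont}
The map $(s,\eta)\mapsto\E(s^Me^{\eta L})$ is continuous from
$(0,\infty)\times(-\infty,1)$ to $(0,\infty]$.
\end{lemma}

\begin{proof}
Start from $k$ lineages, stop when their number first equals $k-1$, and let
$g_k(s,\eta)$ be the expectation of $s^Me^{\eta L}$ for this piece of trajectory.
The map of the statement is $g_1$.

Each stay in state $k$ adds to $L$ an exponential variable of rate $1+\rho_k$.
Independently, it ends with a branching, a mutation or another downward jump,
with probabilities proportional to $1$, $\mu$ and $\rho_k-\mu$. Summing over the
number $j$ of jumps from $k$ to $k+1$, we get
\begin{equation}\label{eqRec}
  g_k\;=\;\sum_{j\geq0}\frac{(\rho_k-\mu+\mu s)\,g_{k+1}^{\,j}}{(1+\rho_k-\eta)^{j+1}}
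  \;=\;\frac{\rho_k-\mu+\mu s}{(1+\rho_k-\eta-g_{k+1})_+},
\end{equation}
where division by $0$ gives $\infty$. The numerator is positive, so the
right-hand side is a continuous $(0,\infty]$-valued function of $s$, $\eta$ and
$g_{k+1}\in[0,\infty]$.

Fix $B>0$, restrict to $s<B$, and choose $k_0$ such that
$\rho_k-\mu+\mu B\leq2(\rho_k-2)$ for all $k\geq k_0$. For such $k$, the
right-hand side of~\eqref{eqRec} is at most $2$ whenever $g_{k+1}\leq2$. Now let
$g_k^{(N)}$ be the contribution to $g_k$ of the trajectories that stay below
$N>k_0$. These quantities satisfy~\eqref{eqRec} for $k<N$, with $g_N^{(N)}=0$. By
downward induction $g_{k_0}^{(N)}\leq2$, and letting $N\to\infty$ gives
$g_{k_0}\leq2$.

As $s^Me^{\eta L}$ is nondecreasing in $s$ and $\eta$, dominated convergence
shows that $g_{k_0}$ is continuous on the open set $(0,B)\times(-\infty,1)$.
By~\eqref{eqRec}, so are $g_{k_0-1},\dots,g_1$. Since $B$ is arbitrary, the lemma
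follows.
\end{proof}

\subsection{The tilted offspring distribution}

\begin{proposition}\label{propTilt}
There is a unique $\zeta>0$ such that $\E(M\zeta^M)=\E(\zeta^M)<\infty$. Under
the tilted law $\hP$, the variable $M$ has mean $1$ and takes each of the values
$0,1,2$ with positive probability, and $\hE(e^{\eta(M+L)})<\infty$ for some
$\eta>0$.
\end{proposition}

\begin{proof}
Under $\P$, each of the values $0,1,2$ of $M$ clearly has positive probability.
Thus $\psi(s)=\E(s^{M-1})$ tends to $\infty$ as $s\to0$ and as $s\to\infty$. It
is continuous by Lemma~\ref{lemCont} and $\psi(1)=1$, so it attains a finite
minimum at some $\zeta>0$. By Lemma~\ref{lemCont} again,
$\E((\zeta e^\eta)^Me^{\eta L})<\infty$ for small $\eta>0$, which is the required
exponential moment. In particular $\psi$ is differentiable at $\zeta$, and
$\psi'(\zeta)=0$ reads $\E(M\zeta^M)=\E(\zeta^M)$. Uniqueness holds because
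$s\mapsto\E((M-1)s^{M-1})$ is strictly increasing where it is finite.
\end{proof}

In particular, the four constants in~\eqref{eqConstants} are positive and finite.

\section{Convergence to the CRT}\label{secCRT}

After recalling the topology, we build $\G_n$ from a random walk. We then prove
one probabilistic lemma and one deterministic lemma, and combine them.

\subsection{The rooted Gromov--Hausdorff--Prokhorov distance}

Let $(\Y,r,d,\lambda)$ and $(\Y',r',d',\lambda')$ be rooted compact metric
probability spaces. Given a metric on $\Y\sqcup\Y'$ that extends $d$ and $d'$,
take the largest of the distance between the roots, the Hausdorff distance
between the spaces and the Prokhorov distance between the measures. The infimum
of this quantity over all such metrics is $\GHP(\Y,\Y')$.

We use the following standard bound; see~\cite[Section~6]{Mie09}. Let
$R\subset\Y\times\Y'$ be a closed set that projects onto both factors, contains
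$(r,r')$ and has full mass for some coupling of $\lambda$ and $\lambda'$. Then
\begin{equation}\label{eqCorr}
  \GHP(\Y,\Y')\;\leq\;\tfrac12\sup_{(x,x'),(y,y')\in R}\big|d(x,y)-d'(x',y')\big|.
\end{equation}
Indeed, if $\epsilon$ exceeds the right-hand side, then setting the distance
between $x\in\Y$ and $x'\in\Y'$ equal to
$\epsilon+\inf_{(y,y')\in R}\,(d(x,y)+d'(y',x'))$ defines a metric on
$\Y\sqcup\Y'$. The two points of any pair in $R$ are at distance $\epsilon$, so
the three distances above are at most~$\epsilon$.

A continuous function $f\colon[0,1]\to\R$ defines the pseudometric
\[
  d_f(s,t)=f(s)+f(t)-2\min_{[s\wedge t,\,s\vee t]}f .
\]
Let $\T_f$ be the quotient metric space and $\pi_f\colon[0,1]\to\T_f$ the
projection. We root $\T_f$ at $\pi_f(0)$ and equip it with the image of the
Lebesgue measure. As in~\cite{BD24}, the CRT is $\T_\exc$, where $\exc$ is a
standard Brownian excursion. Applying~\eqref{eqCorr} to
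$R=\{(\pi_f(t),\pi_g(t)):t\in[0,1]\}$ gives the familiar inequality
(compare~\cite[Lemma~2.4]{LeG05})
\begin{equation}\label{eqLip}
  \GHP(\T_f,\T_g)\leq2\,\|f-g\|_\infty .
\end{equation}

\subsection{Conditioning on the number of colors}\label{secCond}

Let $\X_0,\X_1,\dots$ be i.i.d.\ blocks, with the generic law under $\P$ and the
tilted law under $\hP$. Write $M_k$, $L_k$ and $\tau_{k,i}$ for the quantities
attached to $\X_k$, and set
\[
  S_k=\sum_{j<k}(M_j-1),\qquad \Lambda_k=\sum_{j<k}L_j .
\]
We assemble the blocks in depth-first order. Start with $\X_0$, and glue each new
block to the earliest free mutation point of the most recently placed block that
still has one. After $k$ blocks there are $S_k+1$ free points, so the
construction stops with exactly $n$ colors on the event
\[
  A_n=\{S_1\geq0,\dots,S_{n-1}\geq0,\;S_n=-1\}.
\]
Under $\P(\,\cdot\mid A_n)$, the resulting network is distributed as $\G_n$.
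On $A_n$ we have $M_0+\dots+M_{n-1}=n-1$. Hence the density of
$(\X_0,\dots,\X_{n-1})$ under $\hP$ with respect to $\P$ is constant on $A_n$,
and \emph{the network is also distributed as $\G_n$ under}
\[
  \P_n=\hP(\,\cdot\mid A_n).
\]
Under $\hP$ itself, the construction stops almost surely, and it produces a
critical Galton--Watson tree of i.i.d.\ tilted blocks.

Let $b_k$ be the birth time of the color $k$, that is, the time of the root of
$\X_k$ in the network. We have $b_0=S_0=0$, and if $k'$ is the $i$-th child of
$k$, then
\begin{equation}\label{eqIncr}
  b_{k'}=b_k+\tau_{k,i}\qquad\text{and}\qquad S_{k'}=S_k+(M_k-i).
\end{equation}
To see the second identity, note that $S_{k+1}=S_k+M_k-1$ and that placing all the
descendants of one child, the child included, lowers $S$ by exactly $1$.

Under $\hP$, the walk $S$ has centered steps of variance $\hs^2$. They are at
least $-1$, and take each of the values $-1,0,1$ with positive probability. The
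following facts hold for any such walk.

\begin{proposition}\label{propWalk}
Let $f_n\colon[0,1]\to\R$ be the linear interpolation of
$f_n(k/n)=S_k/(\hs\sqrt n)$, $0\leq k\leq n$. Then, as $n\to\infty$:
\begin{enumerate}[\upshape(i)]
  \item $\hP(A_n)\sim(2\pi\hs^2)^{-1/2}\,n^{-3/2}$;
  \item under $\P_n$, $f_n\to\exc$ in distribution for the uniform norm.
\end{enumerate}
\end{proposition}

Point~(i) is the identity $\hP(A_n)=\frac1n\hP(S_n=-1)$ of~\cite{Dwa69} combined
with the local limit theorem~\cite[Theorem~3.5.2]{Dur10}. Point~(ii) is Donsker's
theorem for excursions, which goes back to Kaigh~\cite{Kai76}. It follows
from~\cite[Corollary~2.5]{CC13}, because under $\P_n$ the path
$(S_0,\dots,S_{n-1})$ is a bridge from $0$ to $0$ conditioned to stay nonnegative.

By~(i) and Markov's inequality, for nonnegative random variables $Z_n$,
\begin{equation}\label{eqMarkov}
  \hE(Z_n)=O(n)\quad\Longrightarrow\quad
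  \P_n(Z_n>n^3)\leq\frac{\hE(Z_n)}{n^3\,\hP(A_n)}\longrightarrow0 .
\end{equation}

\subsection{Technical lemmas}

All the estimates that we need are instances of~\eqref{eqMarkov}. Point~(iii)
below is the main step of the proof.

\begin{lemma}\label{lemEstimates}
Let $c=2\kappa/\hs^2$. For every $\epsilon>0$ there is a constant $K$ such that,
with $\P_n$-probability tending to $1$:
\begin{enumerate}[\upshape(i)]
  \item $L_k\leq K\log n$ for all $k<n$;
  \item $|\Lambda_k-k\ell|\leq3\sqrt n\log n$ for all $k\leq n$;
  \item $|b_k-cS_k|\leq\epsilon S_k+K\log n$ for all $k<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), apply~\eqref{eqMarkov} to $Z_n=\sum_{k<n}e^{\eta L_k}$, with $\eta$ as
in Proposition~\ref{propTilt}.

For~(ii), the same proposition gives $\hE(e^{\theta(L-\ell)})=1+O(\theta^2)$ as
$\theta\to0$. By independence, $\hE(e^{\pm(\Lambda_k-k\ell)/\sqrt n})$ is
therefore bounded uniformly in $k\leq n$, for $n$ large.
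Apply~\eqref{eqMarkov} to $Z_n=\sum_{k\leq n}e^{|\Lambda_k-k\ell|/\sqrt n}$.

For~(iii), fix $\gamma\neq c$ and let
\[
  \varphi(\theta)=\hE\Big(\sum_{i=1}^Me^{\theta(\tau_i-\gamma(M-i))}\Big).
\]
Since $\tau_i\leq L$, Proposition~\ref{propTilt} shows that $\varphi$ is finite
and differentiable near $0$, with
\[
  \varphi(0)=\hE(M)=1,\qquad
  \varphi'(0)=\kappa-\gamma\,\hE\Big(\frac{M(M-1)}2\Big)=(c-\gamma)\,\frac{\hs^2}2 .
\]
So we can fix $\theta$, with the sign of $\gamma-c$, such that
$\varphi(\theta)<1$. Give the color $k$ the weight $e^{\theta(b_k-\gamma S_k)}$.
Under $\hP$, the blocks of one generation are i.i.d.\ given those of the previous
generations. Thus, by~\eqref{eqIncr}, the expected total weight is multiplied by
$\varphi(\theta)$ from each generation to the next. Summing over all the colors
of the network,
\[
  \hE\Big(\sum_ke^{\theta(b_k-\gamma S_k)}\Big)=\sum_{j\geq0}\varphi(\theta)^j<\infty .
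\]
By~\eqref{eqMarkov}, with $\P_n$-probability tending to $1$ we have
$\theta(b_k-\gamma S_k)\leq3\log n$ for all $k<n$. The choice $\gamma=c+\epsilon$,
for which $\theta>0$, gives the upper bound on $b_k-cS_k$. The choice
$\gamma=c-\epsilon$, for which $\theta<0$, gives the lower bound.
\end{proof}

The second lemma is deterministic. It says that a network with small blocks is
close to the tree coded by any function that follows its birth times.

\begin{lemma}\label{lemGeometry}
Let $\G$ be a network with $n$ colors, assembled as in Section~\ref{secCond}, and
let $I_k=[\Lambda_k/\Lambda_n,\,\Lambda_{k+1}/\Lambda_n]$. For $a>0$ and a
continuous $f\colon[0,1]\to\R$, set
\[
  L_{\max}=\max_{k<n}L_k,\qquad
  \Delta=\max_{k<n}\,\max_{t\in I_k}\,|a\,b_k-f(t)| .
\]
Then $\GHP\big((\G,r,a\,d,\lambda/\Lambda_n),\,\T_f\big)\leq2aL_{\max}+2\Delta$.
\end{lemma}

\begin{proof}
Let $h(x)$ be the time of a point $x\in\G$. The function $h$ is $1$-Lipschitz, and
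$b_k\leq h\leq b_k+L_{\max}$ on $\X_k$. Take $x\in\X_i$ and $y\in\X_j$ with
$i\leq j$, and let $u$ be the most recent common ancestor of the colors $i$ and
$j$, a color counting as its own ancestor. Both $x$ and $y$ are joined to the root
of $\X_u$ by time-monotone paths, and every path from $x$ to $y$ meets $\X_u$.
Therefore
\[
  h(x)+h(y)-2(b_u+L_{\max})\;\leq\;d(x,y)\;\leq\;h(x)+h(y)-2b_u .
\]
Let $m=\min(b_i,\dots,b_j)$. In depth-first order, the colors $i,\dots,j$ all
descend from $u$, and one of them is $u$ or a child of $u$. Hence
$b_u\leq m\leq b_u+L_{\max}$, and so
\[
  \big|d(x,y)-(b_i+b_j-2m)\big|\leq4L_{\max}.
\]
Now take $s\in I_i$ and $t\in I_j$. The segment between $s$ and $t$ is covered by
$I_i,\dots,I_j$ and meets each of them. The minimum of $f$ on this segment is
thus within $\Delta$ of $am$, and
\[
  \big|d_f(s,t)-a\,(b_i+b_j-2m)\big|\leq4\Delta .
\]
It remains to apply~\eqref{eqCorr} to the compact set
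$R=\bigcup_{k<n}\X_k\times\pi_f(I_k)$, which projects onto both spaces and
contains the pair of roots. To couple the two measures on $R$, choose $k$ with
probability $L_k/\Lambda_n$, then a uniform point of $\X_k$ and the image under
$\pi_f$ of a uniform point of~$I_k$.
\end{proof}

\subsection{Proof of the convergence to the CRT}

\begin{theorem}[Bienvenu and Duchamps~\cite{BD24}]\label{thmCRT}
Let $\alpha,\beta,\mu>0$, and let $\zeta$ be as in Proposition~\ref{propTilt}.
As $n\to\infty$,
\[
  \Big(\G_n,\; r,\; \tfrac{C}{\sqrt n}\,d,\; \tfrac{1}{|\G_n|}\,\lambda\Big)
  \;\overset{d}{\longrightarrow}\;\T_\exc
\]
for the rooted Gromov--Hausdorff--Prokhorov topology, where
\[
  C=\frac{\hs}{2\kappa}
  =\frac{\sqrt{\E(\zeta^M)\big(\E(M^2\zeta^M)-\E(\zeta^M)\big)}}
        {2\,\E\big(\zeta^M\sum_{i=1}^M\tau_i\big)} .
\]
Furthermore, $|\G_n|=n\,\E(L\zeta^M)/\E(\zeta^M)+O_p(\sqrt n\log n)$. In
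particular, the error term is $o_p(n^{1/2+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

Since $\hE(M)=1$, the constant $\kappa$ is the mean time of a uniformly chosen
mutation in a block biased by $M\zeta^M$. It is denoted by $\E(U^*)$
in~\cite{BD24}.

\begin{proof}
The two expressions of $C$ agree by~\eqref{eqConstants}. We work under $\P_n$,
where $|\G_n|=\Lambda_n$. Lemma~\ref{lemEstimates}(ii) gives the estimate of the
total length, and also shows that
\[
  w_n=\frac1n+\max_{k\leq n}\Big|\frac{\Lambda_k}{\Lambda_n}-\frac kn\Big|
  \;\longrightarrow\;0\quad\text{in probability.}
\]
Apply Lemma~\ref{lemGeometry} with $a=C/\sqrt n$ and $f=f_n$. By
Lemma~\ref{lemEstimates}(i), $aL_{\max}\to0$ in probability. Next, $Cc=1/\hs$, so
that $a\,cS_k=f_n(k/n)$; and $|t-k/n|\leq w_n$ for $t\in I_k$. Thus, by
Lemma~\ref{lemEstimates}(iii), for each $\epsilon>0$ we have, with probability
tending to $1$,
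\[
  \Delta\;\leq\;\frac\epsilon c\,\|f_n\|_\infty+\frac{CK\log n}{\sqrt n}
  +\sup_{|s-t|\leq w_n}|f_n(s)-f_n(t)| .
\]
By Proposition~\ref{propWalk}(ii), the sequence $(f_n)$ is tight in the space of
continuous functions. Hence $\|f_n\|_\infty$ is tight and the last term tends to
$0$ in probability. As $\epsilon$ is arbitrary, $\Delta\to0$ in probability.

The distance between the rescaled network and $\T_{f_n}$ therefore tends to $0$ in
probability. Finally, $\T_{f_n}\to\T_\exc$ in distribution, by
Proposition~\ref{propWalk}(ii) and~\eqref{eqLip}.
\end{proof}

\section{Local weak limit}\label{secLocal}

The construction of Section~\ref{secCond} also gives the local limit
of~\cite{BD24}. We count fringe subtrees, in the manner of Aldous~\cite{Ald91} and
Janson~\cite{Jan12}.

The limit $(\G^\dagger,x^\dagger)$ is built from independent pieces. Take a block
with law $\hP$ biased by $L$, and a uniform point $x^\dagger$ in it. Give it an
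infinite line of ancestors with law $\hP$ biased by $M$, each block of the line
being glued to a uniformly chosen mutation point of its parent. To every other
mutation point, glue a network with law $\hP$.

For a pointed network $(\G,x)$ and $q\geq0$, let $[\G,x]_q$ be the subnetwork
formed by the $q$-th ancestor of the color of $x$ and all its descendants,
pointed at $x$. It takes a cemetery value if there is no such ancestor. This
subnetwork contains every color within distance $q$ of that of $x$ in the tree of
colors. The next statement therefore implies local weak convergence in the sense
of~\cite[Section~4]{BD24}.

\begin{theorem}[Bienvenu and Duchamps~\cite{BD24}]
Let $x_n$ be a point of $\G_n$ with law $\lambda/|\G_n|$. For every $q\geq0$ and
every bounded measurable $F$,
\[
  \E\big(F([\G_n,x_n]_q)\big)\longrightarrow\E\big(F([\G^\dagger,x^\dagger]_q)\big).
\]
\end{theorem}

\begin{proof}
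We may assume $0\leq F\leq1$. For a finite network $\G$, let $\Phi(\G)$ be the
integral of $F(\G,x)$ with respect to $\lambda(dx)$ over the colors of generation
$q$. Then
\[
  \E\big(F([\G^\dagger,x^\dagger]_q)\big)=\hE(\Phi(\G))/\ell .
\]
For $q=0$, this is the definition of the bias by $L$. To go from $q$ to $q+1$,
split the integral according to the child of the first color from which $x$
descends. As $\hE(M)=1$, summing over this child amounts to biasing the first
block by $M$ and choosing one of its mutations uniformly.

Let $\G^{(k)}$ be the network assembled from $\X_k,\X_{k+1},\dots$ On $A_n$ and
for $k<n$, it consists of the color $k$ and its descendants. Fix $m\geq1$, and let
$Y_k=\Phi(\G^{(k)})\wedge m$ if $\G^{(k)}$ has at most $m$ colors, and $Y_k=0$
otherwise. Writing $\E_n$ for the expectation under~$\P_n$,
\[
  \E\big(F([\G_n,x_n]_q)\big)\geq\E_n\Big(\frac1{\Lambda_n}\sum_{k<n}Y_k\Big).
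\]
Each $Y_k$ is the same bounded function of $\X_k,\dots,\X_{k+m-1}$. Under $\hP$,
the sum thus splits into $m$ sums of bounded i.i.d.\ variables. By Hoeffding's
inequality, for each $\epsilon>0$ it deviates from $n\hE(Y_0)$ by more than
$\epsilon n$ with exponentially small probability, and by
Proposition~\ref{propWalk}(i) the same is true under $\P_n$. Since
$\Lambda_n/n\to\ell$ in probability, Fatou's lemma gives
\[
  \liminf_{n\to\infty}\E\big(F([\G_n,x_n]_q)\big)\geq\hE(Y_0)/\ell .
\]
As $m\to\infty$, the right-hand side increases to $\hE(\Phi(\G))/\ell$. The same
bound for $1-F$ completes the proof.
\end{proof}

\end{document}
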